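\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand\alge{\mathfrak{A}}
\newcommand\Da{\mathfrak{D}}
\newcommand\Ea{\mathfrak{E}}
\newcommand\Ha{\mathfrak{H}}
\newcommand\OO{\mathcal{O}}
\newcommand\gen{\mathbb{O}_I}
\newcommand\CC{\mathcal{C}}
\newcommand\MM{\mathbb{M}}
\newcommand\Z{\mathbb{Z}}
\newcommand\tr{\operatorname{tr}}
\newcommand\sm[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{On optimal embeddings and binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Arenas, Arenas-Carmona and Contreras that counts the conjugacy classes of Eichler orders, of any level, into which an order of rank two or three embeds optimally. The local analysis is reduced to one identity for the binary form $\det(xu,u)$ of a matrix $x$. It covers split, non-split and nilpotent orders at once, and it needs neither Bruhat-Tits trees nor a classification of local embeddings.
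\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $K$ with ring of integers $\OO$, and a quaternion $K$-algebra $\alge$ that is indefinite, i.e., split at some infinite place. An order $\Ha\subseteq\alge$ may embed into some members of a genus of full orders and not into others. This phenomenon is called selectivity. For quadratic orders, it was settled by T.~Chinburg and E.~Friedman \cite{CF} for the maximal genus and in \cite{CX} and \cite{GQ} for Eichler genera. Wider families of genera are treated in \cite{A13} and \cite{Lin}.

Put $L=K\Ha$. An optimal embedding of $\Ha$ into a full order $\Ea$ is an injective $K$-algebra map $\phi:L\rightarrow\alge$ with $\phi^{-1}(\Ea)=\Ha$. When $L\cap\Ea=\Ha$, we call $\Ha$ optimal in $\Ea$. Selectivity for optimal embeddings was determined by C.~Maclachlan \cite{Mac} for Eichler orders of square free level. Arbitrary levels were handled by M.~Arenas, L.~Arenas-Carmona and J.~Contreras \cite{AAC}, for all $\Ha$ of rank $2$ or $3$, and independently by J.~Voight \cite[Ch.~31]{Voi} when $L$ is a field. For fields, the theory has since been carried to other genera in \cite{XY} and \cite{PX}. The purpose of this note is to give a simpler proof of the whole of \cite[Theorem 1.1]{AAC}.

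Let $S$ be the set of finite places that split $\alge$, and let $I=\prod_\wp\wp^{\alpha_\wp}$ be an integral ideal with $\alpha_\wp=0$ outside $S$. The genus $\gen$ of Eichler orders of level $I$ consists of the full orders whose completion is conjugate to $\sm{\OO_\wp}{\OO_\wp}{I_\wp}{\OO_\wp}$ for $\wp\in S$, and is maximal at the other finite places. We write $\CC$ for the set of conjugacy classes in $\gen$, and $\CC(\Ha)$ for the subset of classes whose orders receive an optimal embedding of $\Ha$.

\begin{theorem}[{\cite[Theorem 1.1]{AAC}}]\label{main}
Let $\Ha\subseteq\alge$ be an order that embeds into some order of $\gen$, and let $L=K\Ha$.
\begin{enumerate}
\item If $L\cong K\times K$, then $\CC(\Ha)=\CC$.
\item If $L\cong K[x]/(x^2)$, then $|\CC(\Ha)|=1$.
\item Suppose that $L\cong K(\sqrt d)$ is a field, and consider the condition
\begin{equation}\tag{M}
\Ha_\wp\text{ is maximal in }L_\wp\text{ for every finite }\wp\notin S.
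\end{equation}
If \textup{(M)} fails, then $\CC(\Ha)$ is empty. If \textup{(M)} holds, then we have $|\CC(\Ha)|=\frac12|\CC|$ when
\begin{enumerate}
\item $\alge\cong\left(\frac{-1,d}K\right)$,
\item no finite place ramifies in $L$, and
\item every $\wp$ with $\alpha_\wp$ odd splits in $L$,
\end{enumerate}
and $\CC(\Ha)=\CC$ otherwise.
\item If $\Ha$ has rank $3$ and $\CC(\Ha)$ is not empty, then $|\CC(\Ha)|=1$.
\end{enumerate}
\end{theorem}

Condition (M) is vacuous under (a) and (b), and it is automatic if $\Ha$ is assumed to embed optimally into some order of $\gen$. It is not stated in the arXiv version of \cite{AAC}, but it cannot be dropped. For instance, $\Z[3\sqrt{-1}]$ lies in a maximal order of $\left(\frac{-1,3}{\mathbb Q}\right)$ and violates (b), yet it embeds optimally into no maximal order, because this algebra ramifies at $3$.

The proof in \cite{AAC} rests on the classification of branches in the Bruhat-Tits tree and the spinor class field of an Eichler genus \cite{A13}, on the maximal representation field \cite{A12}, and on the theorem of \cite{CF}. Voight's proof of (3) assumes that local optimal embeddings exist. It draws on their description up to conjugacy, which goes back to Eichler and Hijikata (\cite{Hij}, \cite[\S\S30.5--30.6]{Voi}), and on the determination of the normalizer of an Eichler order. We use none of these results. Their place is taken by Lemmas \ref{exist} and \ref{norm}, each a few lines of linear algebra. Neither lemma distinguishes cases according to the algebra $L$, the conductor of $\Ha$, the level, or the residue characteristic. As a result, (1), (2) and (3) are read off from a single formula (Proposition \ref{count}), and (4) follows from (2).

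The global frame is the usual one. Passing from orders to reduced norms of ideles is the method of \cite{CF} and \cite{A03}, and the comparison with norms from $L$ is found there and in Voight's selectivity sandwich \cite[31.3.14]{Voi}. The idea of deducing (4) from the nilpotent suborder is taken from \cite{AAC}, where it is carried out on the tree. The link between embeddings and binary forms is classical, and Lemma \ref{norm} adapts the reasoning that makes genus characters well defined, due to Gauss and extended to forms with a level by Gross, Kohnen and Zagier \cite[\S I.2]{GKZ}. Our contribution is the observation that this reasoning can replace the local theory used so far. The local embedding numbers computed in the second part of \cite{AAC} are a separate matter, and we do not discuss them.

\section{Conjugacy classes and norms}

This section collects standard material, none of which involves $\Ha$. We write $N$ and $\tr$ for the reduced norm and trace, and $J_K\subseteq J_L\subseteq J_\alge$ for the unit groups of the adelizations of $K$, $L$ and $\alge$. The group $J_\alge$ acts transitively on $\gen$ by the rule $(g\Ea g^{-1})_\wp=g_\wp\Ea_\wp g_\wp^{-1}$ at finite places. We use the following textbook facts. For (F1)--(F3) see \cite[Ch.~II \S1, Ch.~III \S\S3--4]{Vig}, and for (F4) see \cite[\S\S63, 65, 71]{OM}.

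\begin{enumerate}
\item[(F1)] A quaternion $K$-algebra is determined by its set of ramified places. At a finite ramified place, the integral elements of the completion form its only maximal order.
\item[(F2)] The group $N(\alge_\wp^*)$ is $\mathbb R_{>0}$ at ramified real places and $K_\wp^*$ at all other places. An element of $K^*$ that is positive at the ramified real places lies in $N(\alge^*)$.
\item[(F3)] (Strong approximation.) As $\alge$ is indefinite, a full order $\Da$ is conjugate to $h\Da h^{-1}$ whenever $h\in J_\alge$ and $N(h)=1$.
\item[(F4)] Let $L=K(\sqrt d)$ be a quadratic field. The Hilbert symbol $\chi_\wp(a)=(a,d)_\wp$ is a character of $K_\wp^*$. It is trivial if and only if $\wp$ splits in $L$. For $\wp$ finite, it is trivial on $\OO_\wp^*$ if and only if $\wp$ is unramified in $L$. The product $\chi=\prod_\wp\chi_\wp$ maps $J_K$ onto $\{\pm1\}$, with kernel $K^*N(J_L)$.
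\end{enumerate}

Fix $\Ea\in\gen$, with stabilizer $\Gamma\subseteq J_\alge$. Let $v_\wp$ be the normalized valuation at a finite place $\wp$, and define $W=J_K\cap\prod_\wp W_\wp$, where
$$W_\wp=\begin{cases}
\{a\in K_\wp^*\mid v_\wp(a)\in2\Z+\alpha_\wp\Z\}&\text{if }\wp\in S,\\
N(\alge_\wp^*)&\text{at all other places.}\end{cases}$$
Then
\begin{equation}\label{W}
J_K^2\subseteq W\subseteq N(\Gamma).
\end{equation}
Indeed, $\Gamma$ contains $\alge_\wp^*$ for $\wp\notin S$. For $\wp\in S$, with uniformizer $\pi$, the order $\sm{\OO_\wp}{\OO_\wp}{I_\wp}{\OO_\wp}$ is normalized by the scalars, by $\sm01{\pi^{\alpha_\wp}}0$, and by its own units, whose norms fill $\OO_\wp^*$.

The next statement is Eichler's description of the classes in a genus. We recall its proof for completeness.

\begin{proposition}\label{types}
The rule $g\Ea g^{-1}\mapsto N(g)$ induces a bijection from $\CC$ onto the finite group $J_K/K^*N(\Gamma)$.
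\end{proposition}

\begin{proof}
The map is clearly well defined. By (\ref{W}), its target is a quotient of the narrow class group. It is onto by (F2), since elements of $K^*$ take all combinations of signs at the real places. Suppose that $N(g')=cN(g)N(s)$ with $c\in K^*$ and $s\in\Gamma$. By (F2), $c=N(\gamma)$ for some $\gamma\in\alge^*$. Now $g'(\gamma gs)^{-1}$ has norm $1$ and carries $\gamma g\Ea g^{-1}\gamma^{-1}$ to $g'\Ea g'^{-1}$, so these orders are conjugate by (F3).
\end{proof}

\section{Local computations and binary forms}

Let $k=K_\wp$ for some $\wp\in S$, with ring of integers $\OO_k$ and uniformizer $\pi$. Put $r=\alpha_\wp$ and $\Ea_r=\sm{\OO_k}{\OO_k}{\pi^r\OO_k}{\OO_k}$. All we need to know about the group $W_\wp$ in the two lemmas below is that it contains $\OO_k^*$ and $\pi^r$.

A suborder of rank $2$ in $\Ea_r$ meets $k$ in $\OO_k$, so it has the form $\OO_k[x]=\OO_k\oplus\OO_kx$ for a non-scalar matrix
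$$x=\begin{pmatrix}a&b\\ \pi^rc&e\end{pmatrix},\qquad a,b,c,e\in\OO_k.$$
For $s,t\in k$, the matrix $s+tx$ lies in $\Ea_r$ exactly when $tb$, $tc$, $t(a-e)$ and $s+te$ are integral. This gives the familiar criterion
\begin{equation}\label{opt}
\OO_k[x]\text{ is optimal in }\Ea_r\iff\text{one of }b,\ c,\ a-e\text{ is a unit.}
\end{equation}
Recall also that two non-scalar $2\times2$ matrices over a field are conjugate if they have the same trace and determinant, as both are conjugate to one companion matrix.

\begin{lemma}\label{exist}
Every suborder $\OO_k[x]$ of rank $2$ in $\Ea_r$ is optimal in some conjugate of $\Ea_r$.
\end{lemma}

\begin{proof}
The matrix $x$ is conjugate to $\sm a1{\pi^rbc}e$, which satisfies the condition in (\ref{opt}).
\end{proof}

\begin{lemma}\label{norm}
Let $g\in\mathrm{GL}_2(k)$. If an order $\OO_k[x]$ of rank $2$ is optimal in both $\Ea_r$ and $g\Ea_rg^{-1}$, then $\det g\in\det\big(k[x]^*\big)W_\wp$.
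\end{lemma}

\begin{proof}
For a column vector $u\in k^2$ with entries $s,t$, put
$$q_x(u)=\det(xu,u)=-\pi^rc\,s^2+(a-e)\,st+b\,t^2.$$
By (\ref{opt}), there is a vector $u$ with $q_x(u)\in W_\wp$: take $(s,t)=(0,1)$ if $b$ is a unit, $(1,0)$ if $c$ is a unit, and $(1,1)$ if neither is. The matrix $y=g^{-1}xg$ also generates an optimal suborder of $\Ea_r$, so likewise $q_y(u')\in W_\wp$ for some $u'$.

As $q_x(u)\neq0$, the vectors $u$ and $xu$ span $k^2$, and therefore $gu'=\lambda u$ for some $\lambda\in k[x]$. Using $gy=xg$ and $x\lambda=\lambda x$, we obtain
$$\det(g)\,q_y(u')=\det(xgu',gu')=\det(x\lambda u,\lambda u)=\det(\lambda)\,q_x(u).$$
Hence $\lambda$ is invertible and $\det g\in\det(\lambda)W_\wp$.
\end{proof}

We return to global orders. The equality $L\cap\Ea=\Ha$ can be tested at each finite place.

\begin{proposition}\label{count}
Let $\Ha$ be an order of rank $2$ that is optimal in $\Ea\in\gen$, and put $R=K^*N(J_L)W$. For $g\in J_\alge$, the order $\Ha$ embeds optimally into $g\Ea g^{-1}$ if and only if $N(g)\in R$. Consequently $R\supseteq K^*N(\Gamma)$, and
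$$|\CC(\Ha)|=[R:K^*N(\Gamma)]=\frac{|\CC|}{[J_K:R]}.$$
\end{proposition}

\begin{proof}
Suppose that $N(g)\in K^*N(\lambda)W$ with $\lambda\in J_L$. By (\ref{W}) and Proposition \ref{types}, $g\Ea g^{-1}$ is conjugate to $\lambda\Ea\lambda^{-1}$. Since $\lambda$ commutes with $L$, the order $\Ha$ is optimal in $\lambda\Ea\lambda^{-1}$.

Conversely, let $\phi$ be an optimal embedding of $\Ha$ into $g\Ea g^{-1}$. Then $\phi(z)=\gamma^{-1}z\gamma$ for some $\gamma\in\alge^*$. This is the Skolem-Noether theorem if $L$ is a field. Otherwise $\alge\cong\MM_2(K)$, and it follows from the above remark on non-scalar matrices. Thus $\Ha$ is optimal in $h\Ea h^{-1}$, where $h=\gamma g$. If $\wp\notin S$ or $N(h_\wp)$ is a unit, then $N(h_\wp)\in W_\wp$ by definition. At each of the finitely many remaining places we identify $\Ea_\wp$ with $\Ea_r$, and Lemma \ref{norm} gives $N(h_\wp)\in N(L_\wp^*)W_\wp$. Hence $N(h)\in N(J_L)W$ and $N(g)\in R$.

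Taking $g\in\Gamma$ shows that $N(\Gamma)\subseteq R$. So the bijection of Proposition \ref{types} maps $\CC(\Ha)$ onto the subgroup $R/K^*N(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Ha$ have rank $2$. We first look for an order $\Ea\in\gen$ in which $\Ha$ is optimal. We may assume that $\Ha\subseteq\Ea'$ for some $\Ea'\in\gen$. In cases (1) and (2) the algebra $\alge$ has zero divisors, so every finite place lies in $S$. In case (3), at a finite place $\wp\notin S$, every embedding pulls the maximal order of $\alge_\wp$ back to the maximal order of $L_\wp$, by (F1). So $\CC(\Ha)$ is empty if (M) fails. We assume (M) from now on, and then $\Ha_\wp$ is optimal in $\Ea'_\wp$ at these places. Since $(L\cap\Ea')/\Ha$ is finite, optimality can fail only at finitely many places, all in $S$. At each of them, replace $\Ea'_\wp$ by the conjugate given by Lemma \ref{exist}. This defines the desired order $\Ea$, and Proposition \ref{count} applies.

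\smallskip
(1) The norm on $K\times K$ is $(a,b)\mapsto ab$. Hence $R=J_K$.

\smallskip
(2) The norm on $K[x]/(x^2)$ is $a+bx\mapsto a^2$. By (\ref{W}), $R\subseteq K^*N(\Gamma)$, so $|\CC(\Ha)|=1$.

\smallskip
(3) By (F4), $R=(\ker\chi)W$. The index $[J_K:R]$ is therefore $2$ if $\chi_\wp(W_\wp)=1$ for all $\wp$, and $1$ otherwise. The condition $\chi_\wp(W_\wp)=1$ is empty at complex places. At the others, by (F2) and (F4), it reads as follows.
\begin{itemize}
\item For $\wp\in S$, the group $W_\wp$ is $\OO_\wp^*K_\wp^{*2}$ if $\alpha_\wp$ is even and $K_\wp^*$ if $\alpha_\wp$ is odd. The condition says that $\wp$ is unramified, respectively split, in $L$.
\item For finite $\wp\notin S$ it fails, as $W_\wp=K_\wp^*$ and $L_\wp\subseteq\alge_\wp$ is a field.
\item At a real place that splits $\alge$ it says that $d>0$, as $W_\wp=\mathbb R^*$.
\item At a real place where $\alge$ ramifies it holds, as $W_\wp=\mathbb R_{>0}$. Here $d<0$, because $L_\wp\subseteq\alge_\wp$ is a field.
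\end{itemize}
So the index is $2$ if and only if (b) and (c) hold and the ramified places of $\alge$ are exactly the real places where $d<0$. Under (b) we have $\chi_\wp(-1)=1$ for every finite $\wp$, so these real places are exactly the ramified places of $\left(\frac{-1,d}K\right)$. By (F1), the last requirement is then equivalent to (a).

\smallskip
(4) Let $\Ha$ have rank $3$. The orthogonal complement of $L$ for the non-degenerate pairing $\tr(zz')$ on $\alge$ is a line $K\epsilon$. As $L$ is closed under products, $L\epsilon\subseteq K\epsilon$, so $\epsilon$ is not invertible and $N(\epsilon)=0$. As $1\in L$, also $\tr(\epsilon)=0$. Hence $\epsilon^2=0$, and so $\epsilon\in(K\epsilon)^\perp=L$. An optimal embedding of $\Ha$ restricts to an optimal embedding of the order $\Ha_0=\Ha\cap K[\epsilon]$, which spans $K[\epsilon]\cong K[x]/(x^2)$. Thus $\CC(\Ha)\subseteq\CC(\Ha_0)$, and the latter set has one element by (2).
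\end{proof}

\begin{remark}
The proof also identifies the classes selected in (3). Under (a)--(c) we have $R=\ker\chi$, so $\Ha$ embeds optimally into $g\Ea g^{-1}$ exactly when $\chi\big(N(g)\big)=1$. As $\chi$ is the Artin map of $L/K$, this is the description by a Galois-valued distance given in \cite[\S2]{AAC}.
\end{remark}

\end{document}
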